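\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amsmath, amssymb, amsfonts}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{stmaryrd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem*{defin*}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mm}[2]{\llbracket #1 \rrbracket_{#2}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Kronecker's Theorem uniformly in the degree]{Kronecker's Theorem for powers of an
Algebraic Number uniformly in the degree, and the Conjecture of Dubbini and Monge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha\neq0$ be a real algebraic number of degree $d$, and let $M$ be the Mahler measure of
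its minimal integral polynomial. Dubbini and Monge proved that the vectors
$(t,t\alpha,\dots,t\alpha^{m-1})$, $t\in\R$, are $\epsilon$-dense modulo $1$ for all $m$ when
$\epsilon=2^{[d/2]}/M$, and conjectured that $\epsilon=1/M$ suffices. We prove that
$\epsilon=e/M$ suffices in every degree, where $e=2.718\ldots$

We also decide the conjecture for every $\alpha$: it fails precisely when $\alpha$ has conjugates
both strictly inside and strictly outside the unit circle. Moreover, $e$ cannot be replaced by any
constant smaller than $2$. The upper bound comes from a covering theorem for shift-stable families
of convex bodies, in which the constant $e$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $A(x)=a_dx^d+\dots+a_0$ be a primitive integral polynomial of degree $d\geq1$ with $a_0\neq0$.
Let $\theta_1,\theta_2,\dots$ be real numbers such that $\theta_1,\dots,\theta_d$ are linearly
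independent over $\Q$ and $\sum_{i=0}^d a_i\theta_{k+i}=0$ for all $k\geq1$. The basic example is
$\theta_k=\alpha^{k-1}$, where $A$ is the minimal polynomial of a real algebraic number $\alpha$.
Writing $\pi_m:\R^m\to\T^m=\R^m/\Z^m$ for reduction modulo $1$, put
\[
  S_{\theta,m}=\{\pi_m(t\theta_1,\dots,t\theta_m):t\in\R\}.
\]
By Kronecker's Theorem this set is dense exactly when $m\leq d$. We study how far from dense it
can become as $m$ grows, a question raised by Dubbini and Monge \cite{DM}.

\subsection{\texorpdfstring{$\epsilon$}{epsilon}-density}
Let $I_\epsilon$ denote the cube $[-\epsilon/2,\epsilon/2]^m$, whose dimension will be clear from
the context. The following notion is taken from \cite{DM}.

\begin{defin*}
A set $S\subseteq\T^m$ is \emph{$\epsilon$-dense} if $S+\pi_m(I_\epsilon)$ is dense in $\T^m$.
\end{defin*}

We write $\epsilon(A)$ for the least $\epsilon$ such that $S_{\theta,m}$ is $\epsilon$-dense for
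all $m$. It depends only on $A$, by Lemma \ref{lem:reform} below. Thus, if $\epsilon>\epsilon(A)$,
then for any finite list of real numbers $x_1,\dots,x_m$ there is a real $t$ such that every
$t\theta_k-x_k$ is within $\epsilon/2$ of an integer.

\subsection{Mahler measure}
If $\alpha_1,\dots,\alpha_d$ are the complex roots of $A$, its Mahler measure is
\begin{equation}\label{eq:mahler}
  M(A)=|a_d|\prod_{i=1}^d\max\{1,|\alpha_i|\}=|a_0|\prod_{i=1}^d\max\{1,|\alpha_i|^{-1}\}.
\end{equation}
By Jensen's formula it is also the geometric mean of $|A|$ on the unit circle. Theorems 1 and 2 of
\cite{DM} state that
\begin{equation}\label{eq:DM}
  \frac1{M(A)}\leq\epsilon(A)\leq
  \min\left\{\frac1{M(A(x/2))},\frac{2^d}{M(A(2x))}\right\}\leq\frac{2^{[d/2]}}{M(A)},
\end{equation}
and Conjecture 1 of that paper asserts that $\epsilon(A)=1/M(A)$. We know of no later improvement
of \eqref{eq:DM}.

\subsection{Main results}
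Our first result removes the dependence on the degree, and so determines $\epsilon(A)$ up to an
absolute constant.

\begin{teo}\label{teo1}
For all $A$ and $\theta$ as above and all $m$, the set $S_{\theta,m}$ is $\epsilon$-dense for each
$\epsilon\geq e/M(A)$. Hence
\[
  \frac1{M(A)}\leq\epsilon(A)\leq\frac e{M(A)}.
\]
\end{teo}

The constant $e$ is smaller than $2^{[d/2]}$ as soon as $d\geq4$. The middle bound in
\eqref{eq:DM} remains better for some polynomials, but it too can lose an exponential factor. For
$A=(2x^2-5x+2)^k$ it equals $2^{-k}$, whereas Theorem \ref{teo1} gives $e\cdot4^{-k}$. Uniformity
in the degree also allows us to pass to polynomials in several variables (Corollary \ref{cor1}).

Next we find all the polynomials for which the conjecture holds.

\begin{teo}\label{teo2}
We have $\epsilon(A)=1/M(A)$ if and only if $M(A)=\max\{|a_0|,|a_d|\}$, that is, if and only if
the roots of $A$ all satisfy $|\alpha_i|\leq1$ or all satisfy $|\alpha_i|\geq1$.
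\end{teo}

In particular the conjecture is false for the golden ratio, for every other irrational Pisot
number, and for every Salem number. The loss can be as large as a factor $2$ in the limit:

\begin{teo}\label{teo3}
For each $c<2$ there is a real algebraic number whose minimal integral polynomial $A$ satisfies
$\epsilon(A)>c/M(A)$.
\end{teo}

The best constant in Theorem \ref{teo1} therefore lies between $2$ and $e$. We have not determined
its exact value.

Theorem \ref{teo1} is a special case of a statement in convex geometry. Call a sequence of nonempty
compact convex sets $K_n\subset\R^n$, $n\geq1$, \emph{shift-stable} if any $\ell$ consecutive
coordinates of a point of $K_n$ form a point of $K_\ell$, for all $\ell\leq n$.

\begin{teo}\label{teo4}
If $(K_n)$ is shift-stable and $\limsup_{n\to\infty}\vol(K_n)^{1/n}\geq e$, then
$K_\ell+\Z^\ell=\R^\ell$ for every $\ell$. This is false for every constant smaller than $e$.
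\end{teo}

Any improvement of the constant in Theorem \ref{teo1} must thus use more about the bodies attached
to $A$ than their convexity, shift-stability and volume.

The proof of Theorem \ref{teo4} has several precedents. Banaszczyk and Szarek \cite{BS} used
symmetrization and induction on the dimension to obtain lattice coverings by convex sets of
Gaussian measure at least $1/2$. For a cube in $\R^m$ that hypothesis costs a factor of order
$\sqrt{\log m}$. For signed sums of vectors of bounded Euclidean length, the analogous factor was
recently removed by Guo, Fang and Lu \cite{GFL} in their proof of the Koml\'os conjecture (see also
Karingula and Lovett \cite{KL}). We do not use these theorems, but Lemma \ref{lem:steiner} follows
their pattern of rearranging in one direction at a time and then undoing the rearrangements. Our
only input is a volume. This suffices because the shift allows us to average over the directions.

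\section{Preliminaries}

In this section $A$ is any real polynomial of degree $d\geq1$ with $a_0\neq0$. We write $|A|_1$
for the sum of the absolute values of its coefficients. Polynomials act on sequences by
\[
  (Aw)_k=\sum_{i=0}^d a_iw_{k+i},
\]
and the product of polynomials corresponds to composition. As in \cite{DM}, let $\mm An$ be the
$n\times(n+d)$ matrix of the map $(w_1,\dots,w_{n+d})\mapsto((Aw)_1,\dots,(Aw)_n)$. Its rows are
the coefficient vectors of $A,xA,\dots,x^{n-1}A$, so it has rank $n$. Put
\[
  Z_n(\epsilon)=\mm An\cdot I_\epsilon\subset\R^n,\qquad
  D_n=\det\big(\mm An\,\mm An^\top\big).
\]

The equivalence of (1) and (3) below comes from the proof of \cite[Theorem 1]{DM}.

\begin{lemma}\label{lem:reform}
For $\epsilon>0$ the following conditions are equivalent:
\begin{enumerate}
\item $Z_n(\epsilon)+\Z^n=\R^n$ for all $n\geq1$;
\item for each $v\in\R^\Z$ there is $w\in[-\epsilon/2,\epsilon/2]^\Z$ with $Aw\equiv v\pmod1$.
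\end{enumerate}
If $A$ and $\theta$ are as in the Introduction, they are also equivalent to
\begin{enumerate}
\item[(3)] $S_{\theta,m}$ is $\epsilon$-dense for all $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (1) says that any finite set of the congruences in (2) can be solved. Each congruence
defines a closed subset of the compact space $[-\epsilon/2,\epsilon/2]^\Z$, so (1) and (2) are
equivalent.

In (3) only $m=n+d$ with $n\geq1$ matters. Identify an integral relation among
$\theta_1,\dots,\theta_m$ with a polynomial of degree less than $m$. Its remainder modulo $A$ is a
rational relation among $\theta_1,\dots,\theta_d$, and hence vanishes. By Gauss's lemma, the
integral relations are therefore generated by the rows of $\mm An$. By Kronecker's Theorem
\cite[Chap.~III]{Cassels} the closure of $S_{\theta,m}$ is the image in $\T^m$ of
$\{u\in\R^m:\mm An u\in\Z^n\}$. So $S_{\theta,m}$ is $\epsilon$-dense if and only if for each
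$u\in\R^m$ there is $w\in I_\epsilon$ with $\mm An(u-w)\in\Z^n$. As $\mm An$ maps onto $\R^n$,
this means that $Z_n(\epsilon)+\Z^n=\R^n$.
\end{proof}

Condition (1) holds for $\epsilon=1/|a_d|$, since we can use $w_{k+d}$ to satisfy the $k$-th
congruence, for $k=1,\dots,n$ in turn. Working in the opposite direction shows that it holds for
$\epsilon=1/|a_0|$. By compactness there is a least $\epsilon$ for which it holds, and we take this
as the definition of $\epsilon(A)$ for real $A$. Thus
\begin{equation}\label{eq:trivial}
  \epsilon(A)\leq\frac1{\max\{|a_0|,|a_d|\}}.
\end{equation}
The product $\epsilon(A)M(A)$ is unchanged when $A$ is multiplied by a nonzero constant.

\begin{lemma}\label{lem:volume}
As $n\to\infty$ we have $D_n^{1/2n}\to M(A)$ and $\vol(Z_n(\epsilon))^{1/n}\to\epsilon M(A)$.
\end{lemma}

\begin{proof}
Szeg\H o's limit theorem \cite{GS} says that if $f\geq0$ and $\log f$ are integrable on the unit
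circle, then the $n$-th root of the $n\times n$ Toeplitz determinant with symbol $f$ tends to the
geometric mean of $f$. For $f=|A|^2$ this determinant is $D_n$, which gives the first claim.

By the formula for the volume of a zonotope \cite{Shephard}, $\vol(Z_n(\epsilon))$ is $\epsilon^n$
times the sum of the absolute values of the $n\times n$ minors of $\mm An$. By the Cauchy--Binet
formula the sum of their squares is $D_n$. Hence
\[
  \epsilon^nD_n^{1/2}\leq\vol(Z_n(\epsilon))\leq\binom{n+d}{d}^{1/2}\epsilon^nD_n^{1/2},
\]
and the second claim follows.
\end{proof}

\section{Shift-stable families of convex bodies}

This section is devoted to Theorem \ref{teo4}. We shall look inside $K_\ell$ for a box that has
been sheared, possibly in a nonlinear way.

\begin{defin*}
A \emph{sheared box} in $K\subseteq\R^n$ with \emph{sides} $L_1,\dots,L_n\geq0$ is a map
$y:[-1/2,1/2]^n\to K$ whose coordinates have the form
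\[
  y_k(s)=c_k(s_1,\dots,s_{k-1})+L_ks_k,\qquad 1\leq k\leq n.
\]
Here $c_1$ is a constant and $c_2,\dots,c_n$ are arbitrary real functions.
\end{defin*}

The first lemma is the usual successive rounding, as in Babai's algorithm \cite{Babai} or in the
proof of \eqref{eq:trivial}.

\begin{lemma}\label{lem:round}
If there is a sheared box in $K$ with all sides at least $1$, then $K+\Z^n=\R^n$.
\end{lemma}

\begin{proof}
Let $v\in\R^n$. Once $s_1,\dots,s_{k-1}$ are fixed, $y_k$ ranges over a closed interval of length
$L_k\geq1$, so we can choose $s_k$ with $y_k\equiv v_k\pmod1$. Later choices do not affect $y_k$.
\end{proof}

The volume of $K$ gives no lower bound for any individual side, but it does control the sum of the
sides. The comparison with a cross-polytope that we use is familiar from the study of
unconditional bodies, see for instance \cite{BN}.

\begin{lemma}\label{lem:steiner}
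In every compact convex set $K\subset\R^n$ of positive volume there is a sheared box with
\[
  L_1+\dots+L_n\geq\big(n!\,\vol(K)\big)^{1/n}\geq\frac ne\vol(K)^{1/n}.
\]
\end{lemma}

\begin{proof}
Let $\sigma_k$ be Steiner symmetrization along the $k$-th axis. It slides each chord parallel to
that axis along its own line, until the midpoint of the chord has $k$-th coordinate $0$. It
preserves compactness, convexity and volume \cite[\S9.1]{Gruber}. Define
\[
  K^{(n)}=K,\qquad K^{(k-1)}=\sigma_kK^{(k)}\quad\text{for }k=n,n-1,\dots,1.
\]
Choose $p\in K^{(0)}$ maximizing $R=|p_1|+\dots+|p_n|$, and put $L_k=2|p_k|$. The set $K^{(0)}$ is
contained in the cross-polytope $\{u:\sum|u_k|\leq R\}$, so $\vol(K)\leq(2R)^n/n!$. Together with
$n!\geq(n/e)^n$, this gives the stated inequalities.

We now construct $c_1,\dots,c_n$ in turn so that, for all $s$,
\begin{equation}\label{eq:induction}
  \big(y_1(s),\dots,y_k(s),p_{k+1},\dots,p_n\big)\in K^{(k)}.
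\end{equation}
For $k=0$ this says that $p\in K^{(0)}$. Assume it for $k-1$, fix $s_1,\dots,s_{k-1}$, and consider
the line
\[
  \big\{\big(y_1(s),\dots,y_{k-1}(s),\tau,p_{k+1},\dots,p_n\big):\tau\in\R\big\}.
\]
It meets $K^{(k-1)}$ in a segment that is symmetric about $\tau=0$ and contains $\tau=p_k$, and so
has length at least $L_k$. By the definition of $\sigma_k$, it meets $K^{(k)}$ in a nonempty
segment of the same length. Let $c_k(s_1,\dots,s_{k-1})$ be the value of $\tau$ at the midpoint of
this last segment. Then \eqref{eq:induction} holds for all $|s_k|\leq1/2$. For $k=n$ we obtain a
sheared box in $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo4}]
Put $V=\limsup\vol(K_n)^{1/n}$ and suppose first that $V>e$. Fix $\ell$, and let $\lambda$ be the
length of the interval $K_1$. For $n\geq\ell$ with $\vol(K_n)>0$, let $y$ be the sheared box in
$K_n$ given by Lemma \ref{lem:steiner}. Each $y_k$ takes its values in $K_1$, so $L_k\leq\lambda$.

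For $0\leq j\leq n-\ell$ and $s\in[-1/2,1/2]^\ell$ define
\[
  y^{(j)}_k(s)=y_{j+k}(\underbrace{0,\dots,0}_{j},s_1,\dots,s_\ell,0,\dots,0),
  \qquad1\leq k\leq\ell.
\]
By shift-stability, $y^{(j)}$ is a sheared box in $K_\ell$ with sides $L_{j+1},\dots,L_{j+\ell}$.
Since $K_\ell$ is convex, the pointwise average of these $n-\ell+1$ maps is again a sheared box in
$K_\ell$. Its $k$-th side is the average of all but $\ell-1$ of the numbers $L_1,\dots,L_n$, namely
\[
  \frac1{n-\ell+1}\sum_{j=0}^{n-\ell}L_{j+k}
  \geq\frac{L_1+\dots+L_n-\ell\lambda}{n}
  \geq\frac{\vol(K_n)^{1/n}}e-\frac{\ell\lambda}n.
\]
For a suitable large $n$ the right-hand side exceeds $1$, and Lemma \ref{lem:round} gives
$K_\ell+\Z^\ell=\R^\ell$.

If $V=e$, the case just proved shows that each coset of $\Z^\ell$ meets $(1+\delta)K_\ell$ for all
$\delta>0$. By compactness it meets $K_\ell$.

To see that $e$ is optimal, fix an integer $q\geq2$. Let $K_n$ consist of the $u\in\R^n$ such that
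$\sum_{k\in J}|u_k|\leq(q^2-1)/2$ for every set $J$ of at most $q^2$ consecutive indices. This
family is shift-stable, and $K_{q^2}$ contains no point congruent to $(1/2,\dots,1/2)$. Now cut
$\{1,\dots,qj\}$ into $j$ blocks of $q$ consecutive indices. Each $J$ meets at most $q+1$ blocks,
so $K_{qj}$ contains the product of $j$ copies of $\{u\in\R^q:\sum|u_k|\leq(q-1)/2\}$. Therefore
$V\geq(q-1)/(q!)^{1/q}$, and this tends to $e$ as $q\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{teo1}}

We prove the inequalities for every real polynomial $A$ with $a_0a_d\neq0$.

\begin{proof}[Proof of Theorem \ref{teo1}]
The sets $Z_n(\epsilon)$ are compact and convex. They form a shift-stable family, because the
coordinates $j+1,\dots,j+\ell$ of $\mm An w$ are obtained by applying $\mm A\ell$ to
$(w_{j+1},\dots,w_{j+\ell+d})$. If $\epsilon\geq e/M(A)$, Lemma \ref{lem:volume} and Theorem
\ref{teo4} give $Z_n(\epsilon)+\Z^n=\R^n$ for all $n$, and Lemma \ref{lem:reform} applies.

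Conversely, this covering property forces $\vol(Z_n(\epsilon))\geq1$ for all $n$. By Lemma
\ref{lem:volume} we get $\epsilon M(A)\geq1$, which is the lower bound of \cite{DM}.
\end{proof}

A polynomial $F=\sum_if_ix^i$ in $r$ variables, written in multi-index notation, acts on arrays
$w\in\R^{\Z^r}$ by $(Fw)_k=\sum_if_iw_{k+i}$. Its Mahler measure $M(F)$ is the geometric mean of
$|F|$ on the torus $|x_1|=\dots=|x_r|=1$.

\begin{corollary}\label{cor1}
Let $F\in\R[x_1,\dots,x_r]$ be nonzero. For each $v\in\R^{\Z^r}$ there is an array $w$ with
$Fw\equiv v\pmod1$ and $\sup_k|w_k|\leq e/(2M(F))$.
\end{corollary}

\begin{proof}
Put $A_N(x)=F(x,x^N,\dots,x^{N^{r-1}})$ and $\phi(k)=k_1+Nk_2+\dots+N^{r-1}k_r$. By a theorem of
Lawton \cite{Lawton}, $M(A_N)\to M(F)$ as $N\to\infty$. Let $E\subset\Z^r$ be finite. For large $N$
we have $A_N\neq0$, and $\phi$ is injective on $E$. By the bound just proved, there is a sequence
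$u$, bounded in absolute value by $e/(2M(A_N))$, with $(A_Nu)_{\phi(k)}\equiv v_k$ for $k\in E$.
(A power of $x$ dividing $A_N$ only shifts the indices, and the case of a monomial is trivial.)
The array $w=u\circ\phi$ satisfies $(Fw)_k=(A_Nu)_{\phi(k)}$. Now let $E$ exhaust $\Z^r$, let
$N\to\infty$ accordingly, and take a pointwise convergent subsequence of these arrays.
\end{proof}

\section{Proof of Theorem \ref{teo2}}

At $\epsilon=1/M(A)$ the body $Z_n(\epsilon)$ has volume $e^{o(n)}$. A covering by its integral
translates would therefore be a tiling, up to a subexponential factor. We first show that this
imposes an arithmetic condition on all multiples of $A$, and then construct a multiple that
violates it.

\subsection{A necessary condition}
The condition is modelled on the Fourier criterion for lattice tilings by cubes, for which see
\cite{Kol}.

\begin{prop}\label{prop:fourier}
Put $M=M(A)$ and suppose that $\epsilon(A)=1/M$. Then for each nonzero $P\in\Z[x]$ some
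coefficient of $PA$ belongs to $M\Z\setminus\{0\}$.
\end{prop}

\begin{proof}
Suppose that $P$ is a counterexample. Write $PA=\sum_{i=0}^{h-1}q_ix^i$ with $h=\deg P+d+1$, and put
\[
  \kappa(\eta)=\prod_{i:\,q_i\neq0}\frac{\sin(\pi\eta q_i)}{\pi\eta q_i}.
\]
By assumption $\delta=|\kappa(1/M)|/3$ is positive. Let $n=Jh$, where the integer $J$ will tend to
infinity, and define
\[
  \Phi(y)=\frac1J\sum_{j=0}^{J-1}\cos\big(2\pi(Py)_{jh+1}\big),\qquad
  Y=\{y\in\R^n:|\Phi(y)|\leq\delta\}.
\]
As $P$ is integral, $Y$ is invariant under translation by $\Z^n$. Put $\eta=(1+1/n)/M$ and
\[
  E=\{w\in I_\eta\subset\R^{n+d}:\mm An w\in Y\}.
\]
We shall obtain incompatible estimates for $\vol(E)/\vol(I_\eta)$. Both use Hoeffding's inequality
\cite{Hoeffding}: the average of $J$ independent random variables with values in $[-1,1]$ differs
from its mean by $\delta$ or more with probability at most $2\exp(-J\delta^2/2)$.

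Let $w$ be uniformly distributed in $I_\eta$. The $j$-th term of $\Phi(\mm An w)$ is
$\cos(2\pi\sum_iq_iw_{jh+1+i})$. These terms involve disjoint sets of coordinates, so they are
independent, and each has mean $\kappa(\eta)$. For large $J$ we have $|\kappa(\eta)|\geq2\delta$,
whence
\begin{equation}\label{eq:small}
  \frac{\vol(E)}{\vol(I_\eta)}\leq2\exp\Big(-\frac{\delta^2n}{2h}\Big).
\end{equation}

Now let $y$ be uniformly distributed in $[0,1)^n$. The terms of $\Phi(y)$ are again independent,
and they have mean $0$ because $P$ is integral and nonzero. So $\pi_n(Y)$ has measure at least
$1/2$ for large $J$. By hypothesis $Z_n(1/M)$ maps onto $\T^n$, and hence
\[
  \vol\big(Y\cap Z_n(1/M)\big)\geq1/2.
\]
Each point $y$ of this intersection has a preimage under $\mm An$ in $I_{1/M}$. The fibre of $E$
over $y$ contains the $d$-dimensional Euclidean ball of radius $1/(2nM)$ centred at this preimage
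and parallel to the kernel of $\mm An$. On the orthogonal complement of its kernel, $\mm An$
multiplies volumes by $D_n^{1/2}$. By Fubini's theorem,
\[
  \vol(E)\geq c\,n^{-d}D_n^{-1/2},
\]
with $c>0$ independent of $n$. Since $\vol(I_\eta)=\eta^{n+d}=O(M^{-n})$, Lemma \ref{lem:volume}
gives $\vol(E)/\vol(I_\eta)\geq e^{-o(n)}$. This contradicts \eqref{eq:small}.
\end{proof}

\subsection{Multiples with no coefficient divisible by a given integer}

\begin{lemma}\label{lem:multiple}
Let $A\in\Z[x]$ be primitive, and let $r\geq2$ be an integer dividing neither $a_0$ nor $a_d$.
There is a nonzero $P\in\Z[x]$ such that none of the coefficients of $1,x,\dots,x^{\deg(PA)}$ in
$PA$ is divisible by $r$.
\end{lemma}

\begin{proof}
Suppose first that $r=2$. The reduction $\bar A\in\mathbb F_2[x]$ has degree $d$ and nonzero
constant term, so $(x-1)\bar A$ divides $x^T-1$ for some $T\geq1$. Lift the quotient to a
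polynomial $P\in\Z[x]$ of the same degree. Then $PA$ has degree $T-1$ and is congruent to
$1+x+\dots+x^{T-1}$ modulo $2$.

Let now $r\geq3$, and put $R=\Z[x]/(A)$. As $A$ is primitive, $R/pR$ is finite for every prime $p$.
Since $|R/abR|\leq|R/aR|\cdot|R/bR|$ for positive integers $a,b$, the ring $R/rR$ is finite too.
Two powers of $x$ must coincide in it, so there are $L\geq0$, $T\geq1$ and $U\in\Z[x]$ with
\begin{equation}\label{eq:move}
  UA\equiv x^{L+T}-x^L\pmod r.
\end{equation}
Put $u=\deg U$, and note that $L+T\leq u+d$. Let $B=L+u+d+1$ and $n=2B+T$.

We first choose $P=\sum_{i=0}^np_ix^i$, with $p_0=p_n=1$, so that the lowest $B$ and the highest
$B$ coefficients of $PA$ are nonzero modulo $r$. The coefficient of $x^k$ is $a_0p_k$ plus an
expression in $p_0,\dots,p_{k-1}$. Since $r\nmid a_0$, one of the choices $p_k\in\{0,1\}$ makes it
nonzero modulo $r$, and we make such a choice for $k=1,\dots,B-1$ in turn. Using $r\nmid a_d$ we
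choose $p_{n-1},\dots,p_{n-B+1}$ in the same way. The remaining $p_i$ are set equal to $0$.

Next we correct the middle coefficients. For $c\in\Z$ and $0\leq j<n-u$, adding $cx^jU$ to $P$
does not change its degree. By \eqref{eq:move}, the only effect on $PA$ modulo $r$ is to subtract
$c$ from the coefficient of index $j+L$ and to add $c$ to that of index $j+L+T$. By such moves we
can give arbitrary residues to the coefficients with index in
\[
  W=\{L,L+1,\dots,n-u-1+L+T\},
\]
provided that we preserve their sum over each class of indices modulo $T$. As $|W|\geq2T$, each
class has at least two elements in $W$. For every $k\geq2$, any residue modulo $r$ is a sum of
exactly $k$ nonzero residues. Indeed, take $k-2$ of them equal to $1$, and split what is left as
$a+b$ with $a,b\neq0$, which excludes at most two of the $r\geq3$ values of $a$. So all the
coefficients with index in $W$ can be made nonzero modulo $r$.

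The indices in $\{0,\dots,n+d\}\setminus W$ are among the lowest $B$ or the highest $B$, and the
residues of the corresponding coefficients have not changed.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{teo2}]
Put $M=M(A)$. By \eqref{eq:mahler} we have $M\geq\max\{|a_0|,|a_d|\}$, with equality exactly under
the stated condition on the roots. If equality holds, then $\epsilon(A)=1/M$ by \eqref{eq:trivial}
and the lower bound in Theorem \ref{teo1}.

Suppose that $M>\max\{|a_0|,|a_d|\}$. By Proposition \ref{prop:fourier} it is enough to find a
nonzero $P\in\Z[x]$ such that $PA$ has no coefficient in $M\Z\setminus\{0\}$. If $M$ is irrational,
take $P=1$. Otherwise write $M=r/s$ in lowest terms with $r,s>0$, so that $M\Z\cap\Z=r\Z$. Since
$r\geq M>\max\{|a_0|,|a_d|\}$, Lemma \ref{lem:multiple} applies and provides $P$.
\end{proof}

\begin{remark}
For $A=x^2-2x-1$ the failure of the conjecture can be checked by hand. Here
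$1/M(A)=\gamma=\sqrt2-1$, and we claim that $\epsilon(A)\geq1/2$. Otherwise there is a sequence $w$
with $\sup|w_k|<1/4$ such that $z_k=w_{k+1}-2w_k-w_{k-1}$ lies in $1/2+\Z$ for $k=0,1$, and in $\Z$
for all other $k$. As $|z_k|<1$, we have $|z_0|=|z_1|=1/2$, and $z_k=0$ otherwise. The only bounded
solution is $w_k=-(z_0g_k+z_1g_{k-1})/(2\sqrt2)$, where $g_k=(-\gamma)^k$ for $k\geq0$ and
$g_k=\gamma^{-k}$ for $k\leq0$. Thus
\[
  |w_0|=\frac{|z_0+\gamma z_1|}{2\sqrt2},\qquad |w_1|=\frac{|z_1-\gamma z_0|}{2\sqrt2}.
\]
One of these numbers equals $(1+\gamma)/(4\sqrt2)=1/4$, a contradiction.
\end{remark}

\section{Proof of Theorem \ref{teo3}}

The obstruction here is a discrete maximum principle.

\begin{lemma}\label{lem:max}
For every real polynomial $A$ with $a_0a_d\neq0$ and every $b>0$,
\[
  \epsilon(A)\geq\frac{1+b^2}{|(1-bx)(x-b)A|_1}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:reform} there is $w\in\R^\Z$ with $\sup|w_k|\leq\epsilon(A)/2$ such that $z=Aw$
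satisfies $z_k\equiv k/2\pmod1$ for all $k$. The sequence $z$ is bounded and takes values in
$\frac12\Z$, so $|z_k|$ attains its maximum at some index $j$. The congruences are preserved when
$w$ is replaced by $-w$, so we may assume that $z_j=\max|z_k|\geq1/2$. Both $z_{j-1}$ and $z_{j+1}$
differ from $z_j$ by half an odd integer, and hence are at most $z_j-1/2$. With
$H=(1-bx)(x-b)=-b+(1+b^2)x-bx^2$ we get
\[
  (Hz)_{j-1}=(1+b^2)z_j-b(z_{j-1}+z_{j+1})\geq(1-b)^2z_j+b\geq\frac{1+b^2}2.
\]
On the other hand $Hz=(HA)w$, and the entries of this sequence are at most $|HA|_1\epsilon(A)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo3}]
Choose a rational $b\in(0,1)$ with $1+b^2>c$, and then an even $N\geq2$ with
$(1+b^2)/(1+b^N)^2>c$. Put $H=(1-bx)(x-b)$ and
\[
  G(x)=\frac{(1-b^Nx^N)(x^N-b^N)}{(1-bx)(x-b)}\in\Q[x].
\]
This polynomial has degree $d=2N-2$ and leading coefficient $b^{N-1}$. It has $N-1$ roots of
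modulus $1/b$ and $N-1$ roots of modulus $b$, so $M(G)=1$. Moreover $|HG|_1=(1+b^N)^2$. Therefore
$F=G$ satisfies
\begin{equation}\label{eq:open}
  \frac{(1+b^2)M(F)}{|HF|_1}>c.
\end{equation}
Since $N$ is even, $G$ has the simple real root $-b$. Every real polynomial $F$ of degree $d$ that
is close enough to $G$ therefore has a real root and, by continuity, satisfies \eqref{eq:open}.

Let $q$ be a large positive integer such that $qG\in\Z[x]$. The polynomial $4qG+x^d+2$ is
irreducible over $\Q$, by Eisenstein's criterion at $2$. Divided by $4q$, it is as close to $G$ as
we wish. Its primitive part $A$ is thus the minimal integral polynomial of a real algebraic number.
As \eqref{eq:open} is invariant under scaling, it holds for $F=A$, and Lemma \ref{lem:max} gives
$\epsilon(A)M(A)>c$.
\end{proof}

\end{document}
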